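\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Floating and Annihilation of Hall Steps in a Weak Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the square-lattice Anderson model in a magnetic field so weak that disorder has erased the Landau levels. Its Hall transitions are followed with an integer topological index, the half-signature of the spectral localizer, on a length much larger than the mean free path. We prove that at weak disorder $W$ this integer is self-averaging and equals, to leading order, the Hall conductivity of the self-consistent Born approximation. For flux $W^{2+c}\ll\phi\ll W^2$, where $\omega_c\tau\to0$, it is asymptotic to $1152\pi^2\phi W^{-4}h(E)$, with $h$ an explicit ratio of elliptic integrals. For the steps of high order $n$ covered by this range it follows that: (1) the energy at which the index passes $n$ \emph{floats up} as the field decreases; (2) the step outlives the Landau levels and is annihilated by an opposite step at an energy $E_*\approx-2.47$, independent of $n$ and $W$; (3) the critical flux is $nW^4/[1152\pi^2h(E_*)]$. These results hold at a finite probe length and do not establish delocalization in the infinite system.
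\end{abstract}

\maketitle

How the quantum Hall effect ends as the magnetic field $B$ is turned off is an old question in localization theory. At $B=0$ a disordered two-dimensional electron gas is expected to have only localized states \cite{aalr}, and a proof of pure point spectrum has recently been announced \cite{openai}. In a strong field every Landau band contains extended states, at which the Hall integer changes. These transitions must somehow leave the spectrum as $B\to0$. The difficult regime is $\omega_c\tau\ll1$, where the level broadening $1/\tau$ is much larger than the cyclotron energy $\omega_c$.

Two answers have competed. Khmelnitskii \cite{khm} and Laughlin \cite{laughlin} argued that the transitions float up in energy, as $(n+\frac12)\omega_c[1+(\omega_c\tau)^{-2}]$, and the global phase diagram \cite{klz} rests on this picture. From transfer-matrix calculations on a lattice, Liu, Xie and Niu \cite{lxn} concluded instead that the transition energies stay linear in $B$ and disappear when the broadening reaches $\omega_c$, the higher levels first. Later numerical work attributed the disappearance to opposite Chern numbers arriving from the band center. It reported floating \cite{yb,kps}, no floating and a critical disorder $W_c\propto\sqrt B$ \cite{sw}, and downward motion \cite{wamw}. Perturbation theory gives a small upward shift for well-separated levels \cite{weak}. The sigma model supports floating, because its topological coupling is the Hall conductivity of the self-consistent Born approximation (SCBA) \cite{pruisken}, but its derivation uses replicas and a saddle point. The proofs of Hall transitions known to us require well-resolved Landau bands \cite{gks,bh}.

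In this letter we determine the Hall integer of the model of Ref.~\cite{lxn} in the regime $\omega_c\tau\to0$, with error bounds. Like the numerical studies, we examine the system on a finite length. Ours exceeds the mean free path by a power of $1/W$. For flux $\phi$ per plaquette we prove that the index of a single sample satisfies
\begin{equation}
\nu(E)\simeq\frac{1152\pi^2\phi}{W^4}\,h(E),\qquad
h(E)=-E\,\frac{\mathsf K-\mathsf E}{\mathsf K^2}.
\label{law}
\end{equation}
Here $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $k$, with $k^2=1-E^2/16$. The ratio of the two sides tends to one in probability as $W\to0$ with $W^{2+c}\ll\phi\ll W^2$, for some $c>0$.

The phase diagram can be read from Eq.~(\ref{law}). The function $h$ is odd. On $(-4,0)$ it rises from zero to a single maximum $h(E_*)\approx0.43$ at $E_*\approx-2.47$, and then returns to zero. Take $W^{-2+c}\ll n\ll W^{-2}$. To leading order, the region $\nu>n$ is an interval whose ends solve $h(E)=nW^4/1152\pi^2\phi$. As $\phi$ decreases, the lower end floats up and the upper end comes down from the band center. They meet at $E_*$ when the flux is
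\begin{equation}
\phi_c(n)=\frac{nW^4}{1152\pi^2h(E_*)} .
\label{crit}
\end{equation}
So there is a critical field, and lower steps are more robust, as proposed in Ref.~\cite{lxn}. These steps are, however, not linear in $B$, and they survive to $\phi_c\ll W^2$, far below the field at which the Landau levels merge. Experiments see an upturn of the critical carrier density at low field \cite{glozman}, to which we return at the end.

We now define the model and the index. On $\ell^2(\mathbb Z^2)$ let
\begin{equation}
H=H_0+V,\qquad H_0=-C_1-C_2,\qquad C_j=T_j+T_j^*,
\end{equation}
where $(T_1\psi)(x)=\psi(x+e_1)$, $(T_2\psi)(x)=e^{-iBx_1}\psi(x+e_2)$ and $B=2\pi\phi$. The $V_x$ are independent and uniform on $[-W/2,W/2]$, with variance $\gamma=W^2/12$. With Pauli matrices $\sigma_j$ and position operators $X_j$, the spectral localizer is
\begin{equation}
L=\sigma_3(H-E)+\kappa(X_1\sigma_2-X_2\sigma_1).
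\end{equation}
Let $L_R$ be its restriction to $|x|\le R$, and let $\nu_R$ be half the difference between its numbers of positive and negative eigenvalues. For each sample, $\nu_R$ is an integer step function of $E$, apart from its values at the steps. If $E$ lies in a gap of $H$, then for small $\kappa$ and large $R$ it equals the Chern number, up to an orientation convention \cite{lsb}. It has also been used to classify gapless systems \cite{cl}. We take
\begin{equation}
\kappa=\eps^3\gamma^2,\qquad \eps=\gamma^s,
\end{equation}
with $s>0$ small. As we shall see, $L$ then probes a region of radius $r_0\asymp(\eps\gamma)^{-1}$, which is of order $1/\eps$ mean free paths.

The answer involves only the clean operator. Write $\T A=A_{00}$ for the trace per site, $v_j=i[H_0,X_j]$, and $G=(H_0-w)^{-1}$. For $\eta>0$ the SCBA equation
\begin{equation}
w=E+i\eta+\gamma m,\qquad m=\T G,
\label{scba}
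\end{equation}
has a unique solution with $\Im m>0$, and it is smooth in $\eta$ \cite{pastur}. Put $\Gamma=\Im w$, $w_0=w|_{\eta=0+}$, and
\begin{equation}
\begin{split}
\{A,A'\}&=\T(Av_1A'v_2-Av_2A'v_1),\\
\sigma_H&=-\tfrac12\{G,G^*\}\big|_{w_0}-\Re\int_{w_0}^{w_0+i\infty}\{G^2,G\}\,dw .
\end{split}
\label{streda}
\end{equation}
This is the Kubo--St\v reda conductivity in the SCBA, in units of the conductance quantum \cite{streda}.

\emph{Theorem 1. There is an absolute constant $s_0>0$ with the following property. Fix $s\in(0,s_0]$, a compact set $I\subset(-4,0)\cup(0,4)$, and $b_0,c_0>0$. Suppose that $W$ is small, $E\in I$, $0\le B\le b_0\gamma$, and $\Gamma\ge c_0\gamma$ for all $\eta>0$. Then}
\begin{equation}
\limsup_{R\to\infty}\Ex|\nu_R-\sigma_H|\le C\eps^{1/7}/\gamma .
\end{equation}

\emph{Theorem 2. If $E\in I$ and both $W$ and $b=B/\gamma$ are small, the hypothesis on $\Gamma$ holds with $c_0=1/8$, and}
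\begin{equation}
\sigma_H=\frac{4\pi B}{\gamma^2}\,h(E)\left[1+O(b+\gamma^{1/5})\right].
\end{equation}

Together they give Eq.~(\ref{law}) for $\eps^{1/7}\ll b\ll1$, so that $c=2s/7$. The value in Theorem 2 is the one predicted by Boltzmann theory \cite{ong}, and Khmelnitskii's argument assumes that this classical conductivity locates the transitions. The main new statement is Theorem 1, which equates it with an integer invariant of the microscopic sample.

The proof treats $L$ like a vortex in a dirty superconductor. We first derive a stable self-consistent equation for its averaged resolvent. Outside the vortex core, a gradient expansion produces $\sigma_H$. Inside the core this expansion fails, and we construct a nonlinear solution whose leading term has no spectral asymmetry.

Constants in $\lesssim$ and $\asymp$ depend only on $I,b_0,c_0,s$. We write $A\prec A'$ if $|A|\lesssim\eps^{-C}A'$ with an absolute exponent $C$. A quantity $\prec\gamma^{1/8}$ is therefore smaller than any prescribed power of $\eps$ once $s_0$ is small. We put $\Lambda=\log(1/\gamma)$ and $\langle t\rangle=1+|t|$.

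Translations and $90^\circ$ rotations change $H_0$ only by a gauge transformation. They therefore preserve closed loops of Green functions, after averaging if $V$ is present. Fixed polynomials in $T_j,T_j^*$ commute up to $O(B)$. Since $v_j^2=4-C_j^2$,
\begin{equation}
H_0^3-16H_0=u_1v_1+u_2v_2+O(B),
\label{alg}
\end{equation}
with $u_1=v_1(C_1+3C_2)$ and $u_2=v_2(C_2+3C_1)$.

All our gradient expansions use one bound. Let $M_0=(H-\Sigma)^{-1}$ or $(H_0-\Sigma)^{-1}$, where $\Sigma$ is an on-site $2\times2$ matrix and $\|M_0\|\lesssim1/\Gamma$ for some $\Gamma>0$. Fix $x$ and put $u(y)=\min(\Gamma,1)|y-x|$. Commuting $X$ through the resolvent gives, for $k\ge1$,
\[
\|\langle u\rangle^kM_0\langle u\rangle^{-k}\|\lesssim\Gamma^{-1},\qquad
\|u^kM_0\delta_x\|\lesssim\langle\Gamma\rangle^{-1}\|M_0\delta_x\|.
\]
Hence on-site matrices with $|F_i(y)|\lesssim a_i\Gamma\langle u(y)\rangle^k$ satisfy
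\begin{equation}
|(M_0F_1M_0\cdots F_jM_0)_{xx}|\lesssim a_1\cdots a_j\,\Gamma\,\|M_0\delta_x\|\,\|M_0^*\delta_x\| .
\label{grad}
\end{equation}
If the $F_i$ vanish at $x$, there is a further factor $\langle\Gamma\rangle^{-2}$. Suppose that replacing $\Sigma$ by $\Sigma+F$ gives a resolvent $M$ with $\|M\|\lesssim1/\omega$. Then the remainder $M_0FM(FM_0)^{N-1}$ of its Born series obeys the same bound with $j=N$, multiplied by $\Gamma/\omega$.

We begin with the clean operator. Let $E'$ lie in a small neighborhood of $I$, let $\gamma\le\lambda\le1$, and put $N_\psi=\|\psi\|+\lambda^{-1}\|(H_0-E')\psi\|$. We claim that
\begin{equation}
\|\psi\|_\infty\lesssim\lambda^{1/2}N_\psi,\qquad \|\psi\|_4\lesssim\lambda^{5/16}N_\psi .
\label{quasi}
\end{equation}
Cover the lattice by squares $Q$ of side comparable to $l=\lambda^{-1/2}$, with bounded overlap. Put $\mu_Q=\|\psi\|_Q^2+l^2\|(H_0-E')\psi\|_Q^2$, so that $\sum_Q\mu_Q\lesssim N_\psi^2$. For $a=\arctan[(X_j-z_j)/l]$, with $z$ the center of $Q$,
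\[
i[H_0,av_j]=v_ja'v_j+O(l^{-2}+B).
\]
Its expectation in $\psi$ gives $\|v_j\psi\|_{2Q}^2\lesssim l\lambda N_\psi^2$. Since $E'^3-16E'$ stays away from zero, Eq.~(\ref{alg}) then gives $\mu_Q\lesssim\lambda^{1/2}N_\psi^2$.

On $Q$, a gauge transformation brings $H_0$ within $O(Bl)=O(1/l)$ of the zero-field operator $H_{00}$. The curvature of its Fermi curve is proportional to the symbol
\begin{equation}
\cK=C_1v_2^2+C_2v_1^2=-E'(4-C_1C_2),
\label{curv}
\end{equation}
which does not vanish. By the Stein--Tomas theorem \cite{stein}, Fourier extension from such a curve is bounded from $L^2$ to $\ell^6$. Integrating over the energy with the Cauchy--Schwarz inequality gives
\[
\|f\|_6\lesssim l^{-1/2}\big(\|f\|+l\|(H_{00}-E')f\|\big).
\]
Apply this to $\psi$ cut off smoothly to $Q$. We obtain $\|f\|_\infty^2\lesssim\mu_Q/l$ and $\|f\|_4^4\le\|f\|\,\|f\|_6^3\lesssim l^{-3/2}\mu_Q^2$. Taking the maximum and the sum over $Q$ proves Eq.~(\ref{quasi}).

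In particular $\T\,1(|H_0-E'|\le\lambda)\lesssim\lambda$. For $\Re w$ near $I$ and $\Gamma\gtrsim\gamma$ it follows that
\begin{equation}
\T|G|\lesssim\Lambda,\qquad \T|G|^k\lesssim\Gamma^{1-k}\quad(k\ge2).
\label{dos}
\end{equation}

These bounds control the solution of Eq.~(\ref{scba}). Its imaginary part reads $\gamma\T|G|^2=1-\eta/\Gamma$. Thus $|\gamma m|\le\gamma^{1/2}$, Eq.~(\ref{dos}) applies, and $\Gamma\asymp\gamma+\eta$. Moreover,
\begin{equation}
\Re(1-\gamma\T G^2)=\eta/\Gamma+2\gamma\T(\Im G)^2\gtrsim1 .
\label{massive}
\end{equation}
Indeed, if $\eta\le\Gamma/2$ then $\gamma\T|G|^2\ge1/2$. For a large constant $C$, at least half of this comes from $|H_0-\Re w|\le C\Gamma$, where $(\Im G)^2\gtrsim|G|^2$. Consequently
\begin{equation}
\frac{dw}{d\eta}=\frac{i}{1-\gamma\T G^2},\qquad |\partial_\eta^kw|\lesssim\Gamma^{1-k}\quad(k\ge1),
\label{dw}
\end{equation}
and $w_0$ exists.

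We also need the diffusion coefficient
\begin{equation}
\cD=\frac{\gamma\Gamma}4\sum_y|y|^2|G_{0y}|^2=\frac{\gamma\Gamma}4\sum_j\|Gv_jG\|_\T^2,
\end{equation}
where $\|A\|_\T^2=\T A^*A$. Its value $\cD_0$ at $w_0$ satisfies $\cD_0\asymp1/\gamma$. The upper bound follows from Eq.~(\ref{dos}). For the lower bound, the preceding argument gives $\|G^2\|_\T\gtrsim\gamma^{-3/2}$. By Eq.~(\ref{alg}), $Y=v_jG^2$ obeys the same lower bound for some $j$. On the other hand,
\[
\|Y\|_\T^2\le\|(H_0-\bar w)Y\|_\T\,\|GY\|_\T\lesssim\gamma^{-3/2}\|Gv_jG\|_\T .
\]
Hence $\|Gv_jG\|_\T\gtrsim\gamma^{-3/2}$, as required.

We next average over the disorder. Here we adapt the method that Black, Drogin and Hern\'andez developed at zero field \cite{bdh}, in which an $\ell^4$ bound on the resolvent controls the error in the self-consistent equation. Let $d(x)=(d_1(x),d_2(x),\omega)$ be a real vector field with Lipschitz constant at most $\gamma^2$ and constant $\omega\ge\gamma\eps^4$. Put
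\begin{equation}
Z=E+id\cdot\sigma,\qquad \cG=(H-Z)^{-1}.
\end{equation}
Define $\J A=(\sigma_3A-A^*\sigma_3)/2i$, so that $\J Z=\omega$. Suppose that $\Sigma$ is on-site, $\Sigma-Z$ is bounded and $\J\Sigma\gtrsim\omega$. Then $M=(H-\Sigma)^{-1}$, and likewise $(H_0-\Sigma)^{-1}$, has norm $\lesssim1/\omega$ and obeys the Ward identities
\begin{equation}
\J M=M^*(\J\Sigma)M=M'(\J\Sigma)M'^*,\qquad M'=\sigma_3M\sigma_3 .
\label{ward}
\end{equation}
Freezing $d$ at its value at $x$ turns $\cG$ into $\cG^0=G^RP_++G^AP_-$. Here $G^{R,A}=(H-E\mp i\eta)^{-1}$, $\eta=|d(x)|$, and $P_\pm=(1\pm\hat d\cdot\sigma)/2$ with $\hat d=d/|d|$.

We claim that, in every fixed moment and also for $\cG^*$,
\begin{equation}
\|\cG\delta_x\|_\infty\prec1,\qquad
\|\cG\delta_x\|_4^4\prec\gamma^{-3/4},\qquad
\|\cG\delta_x\|^2\prec\frac1{|d(x)|\langle d(x)\rangle}.
\label{apriori}
\end{equation}
Removing $V$ at distances greater than $\gamma^{-4}$ from $x$ changes $\cG\delta_x$ and $G^R\delta_x$ by $O(\gamma^4\omega^{-3})\prec\gamma$, so we first treat the truncated potential. Put $\lambda=\gamma/\eps$ and $S=(|H_0-E|+\lambda)^{-1/2}$. A dyadic decomposition in energy and Eq.~(\ref{quasi}) give
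\[
\|S\|_{2\to\infty}\lesssim\Lambda,\qquad \|S\|_{2\to4}\lesssim\lambda^{-3/16}.
\]

The matrix Bernstein inequality \cite{tropp} concerns a sum of independent centered Hermitian $N\times N$ matrices, each of norm at most $r$, whose variances add up to a matrix of norm at most $v$. It bounds the probability that the sum has norm above $t$ by $2N\exp[-t^2/(2v+2rt/3)]$. For $SVS=\sum_yV_yS|y\rangle\langle y|S$ we have $N\lesssim\gamma^{-8}$, $r\lesssim W\Lambda^2$ and $v\lesssim\eps\Lambda^2$. Thus $\|SVS\|\le1/2$ outside an event of probability smaller than any power of $\gamma$. On that exceptional event the trivial resolvent bound suffices.

For $\eta\ge\lambda$ we have $|S(H_0-E-i\eta)S|\ge2^{-1/2}$, and so $G^R=SAS$ with $\|A\|\le5$. Two applications of the resolvent identity extend this to $\omega\le\eta\le\lambda$, with $\|A\|\lesssim\lambda/\eta\prec1$. Therefore
\[
\|G^R\delta_x\|_p\prec\|S\|_{2\to p},\qquad
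\|G^R\|_{2\to p}\prec\gamma^{-1/2}\|S\|_{2\to p}.
\]
Let $F=Z-Z(x)$. The identity $\cG=\cG^0+\cG F\cG^0$ gives $\|\cG\delta_x\|\prec\|\cG^0\delta_x\|$ for every potential. Since $\|G^R\delta_x\|^2=\Im G^R_{xx}/\eta$, this proves the last bound in Eq.~(\ref{apriori}). The other two follow from $\cG=\cG^0+\cG^0F\cG$ and $\|F\cG\delta_x\|\lesssim\gamma^2\omega^{-1}\|\cG\delta_x\|\prec\gamma^{1/2}$.

Now set $\Sigma(x)=Z(x)+\gamma\Ex\cG_{xx}$ and $M=(H_0-\Sigma)^{-1}$. Then $\J\Sigma\ge\omega$ and
\[
\Ex\cG_{xx}-M_{xx}=-\sum_yM_{xy}\,\Ex[(V_y+\gamma\Ex\cG_{yy})\cG_{yx}] .
\]
For the uniform distribution, two integrations by parts give $\Ex V_yf=\gamma\Ex\partial_yf+O(W^3\Ex|\partial_y^2f|)$, where $\partial_y=\partial/\partial V_y$. Here $\partial_y\cG_{yx}=-\cG_{yy}\cG_{yx}$. The Poincar\'e inequality
\[
\operatorname{Var}f\le(W/\pi)^2\sum_z\Ex|\partial_zf|^2
\]
and Eq.~(\ref{apriori}) give $\operatorname{Var}\cG_{yy}\prec\gamma^{1/4}$. Each expectation in the sum over $y$ is therefore $\prec\gamma^{9/8}(\Ex|\cG_{yx}|^2)^{1/2}$. By the Cauchy--Schwarz inequality and Eq.~(\ref{ward}), the sum is $\prec\gamma^{1/8}|M_{xx}|^{1/2}$. Since $\Ex\cG_{xx}\prec1$, we obtain
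\begin{equation}
\sup_x|\Sigma(x)-Z(x)-\gamma M_{xx}|\prec\gamma^{9/8}.
\label{sce}
\end{equation}

We call the left side the residual of $\Sigma$. The equation is stable, by a version of the contraction argument of Ref.~\cite{hrs}. Let $\tilde\Sigma$ be a trial field with $\tilde\Sigma-Z$ bounded and $\J\tilde\Sigma\gtrsim\omega$, and let $\tilde M=(H_0-\tilde\Sigma)^{-1}$. If both residuals are at most $\beta\le\omega/8$, then
\begin{equation}
|\Sigma(x)-\tilde\Sigma(x)|\le8(\beta/\omega)\,|\J\tilde\Sigma(x)| .
\label{stab}
\end{equation}

To prove this, put $A=\J\Sigma$, $\tilde A=\J\tilde\Sigma$, $U=\sigma_3(\Sigma-\tilde\Sigma)$, and $t=\sup_x|A^{-1/2}U\tilde A^{-1/2}|$. We have $\sigma_3(M-\tilde M)=M'U\tilde M$. Also $0\le\gamma\J M_{xx}\le A-\omega/2$, and similarly for $\tilde M$. For unit vectors $\xi,\tilde\xi\in\mathbb C^2$, put $\alpha=\langle\xi,A\xi\rangle$ and $\tilde\alpha=\langle\tilde\xi,\tilde A\tilde\xi\rangle$. Equation (\ref{ward}) and the Cauchy--Schwarz inequality give
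\[
|\langle\xi,U\tilde\xi\rangle|
\le t\sqrt{(\alpha-\omega/2)(\tilde\alpha-\omega/2)}+2\beta
\le t\sqrt{\alpha\tilde\alpha}-t\omega/2+2\beta .
\]
Since $A$ and $\tilde A$ are bounded, this contradicts the definition of $t$ unless $t\le4\beta/\omega$. Then $|U|\le t(|\tilde A|+|U|)$ with $t\le1/2$, and Eq.~(\ref{stab}) follows.

For constant $d=(0,0,\eta)$, the field $\tilde\Sigma=\operatorname{diag}(w,\bar w)$ has zero residual. Hence
\begin{equation}
\Ex\Im G^R_{00}\lesssim\langle\eta\rangle^{-1}\qquad(\eta\ge\gamma\eps^4).
\label{meandos}
\end{equation}

We now turn to the index. For $d=(\kappa x_1,\kappa x_2,\omega)$ we have $L-i\omega=\sigma_3(H-Z)$, so
\begin{equation}
g(x,\omega)=\tr\sigma_3\cG_{xx}=\tr(L-i\omega)^{-1}_{xx}
\end{equation}
is the Stieltjes transform of a positive measure. With the corresponding function $g_R$ for $L_R$,
\begin{equation}
\pi\nu_R=\sum_{|x|\le R}\int_0^\infty\Re g_R(x,\omega)\,d\omega .
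\label{index}
\end{equation}
We divide the half-space of vectors $d$ by means of two scales,
\begin{equation}
\eta_1=\gamma\eps^{7/6},\qquad \omega_0=\gamma\eps^{23/6}.
\end{equation}

Consider first the outer region $|d|\ge\eta_1$, and expand $\cG$ about $\cG^0$. The small parameter in Eq.~(\ref{grad}) is $a=\kappa\langle d\rangle/|d|^2\lesssim\eps^{2/3}$. By Eq.~(\ref{meandos}), the term of order $j\ge1$ has mean modulus $\lesssim a^j\langle d\rangle^{-3}$. Since $|d|/\omega_0\lesssim a^{-4}$, the remainder with $N=11$ is $\lesssim a^4\langle d\rangle^{-3}$ whenever $\omega\ge\omega_0a^3$. The zeroth-order term of $g$ is imaginary. In this range, therefore,
\begin{equation}
\Ex|\Re g|\lesssim a\langle d\rangle^{-3},\qquad \Ex\Im g\lesssim1 .
\label{outer1}
\end{equation}

Terms of odd order have zero mean, by inversion about $x$. By rotation symmetry, the mean of the second-order term is
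\[
-\frac{\kappa^2}2\sum_{i,j=1}^2\sum_{y,z}(\delta_{ij}\,y\cdot z+\epsilon_{ij}\,y\wedge z)\,
\Ex\tr(\sigma_3\cG^0_{0y}\sigma_i\cG^0_{yz}\sigma_j\cG^0_{z0}).
\]
The $\delta_{ij}$ part is imaginary. To see this, rotate the Pauli matrices about the third axis so that $d_2=0$. Then $\cG^{0*}=\sigma_2\cG^0\sigma_2$, and complex conjugation reverses the sign of this part.

In the $\epsilon_{ij}$ part, $y\wedge z$ is twice the oriented area of the triangle $(0,y,z)$. By translation invariance, the sum over $y,z$ is thus invariant under cyclic permutations of the three Pauli matrices. After antisymmetrization in the last two, it is an alternating trilinear form on $\mathbb R^3$, hence a multiple of the determinant. By $SU(2)$ covariance it does not depend on the direction of $d$. Evaluating it at $\hat d=e_3$ gives
\begin{equation}
\begin{split}
\Ex\Re g&=2\kappa^2\Im\Theta(|d|)+O(a^4\langle d\rangle^{-3}),\\
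\Theta(\eta)&=\Ex(G^RX_1G^AX_2G^R-G^RX_2G^AX_1G^R)_{00}.
\end{split}
\label{outer2}
\end{equation}
Equations (\ref{grad}) and (\ref{meandos}) also give $|\Theta|\lesssim\eta^{-4}$ and $|\Theta'|\lesssim\eta^{-5}$.

In the core we shall prove
\begin{equation}
|\Ex\Re g|\lesssim\gamma\eps^4/\omega,\qquad \Ex\Im g\lesssim1
\qquad(|d|\le\eta_1,\ \omega\ge\omega_0).
\label{core}
\end{equation}
Here the self-energy does not point along $d$. It follows a unit vector field $\bn$ that solves the Usadel equation \cite{usadel}
\begin{equation}
(\cD_0\nabla^2\bn+d)_\perp=0,
\label{usadel}
\end{equation}
where $\perp$ denotes the part orthogonal to $\bn$. The natural length of this equation is $r_0=(\cD_0/\kappa)^{1/3}\asymp(\eps\gamma)^{-1}$, and its natural energy is $\kappa r_0\asymp\gamma\eps^2$. With $D=1+|d|/\kappa r_0$, we claim that there is a solution on $\mathbb R^2$ satisfying, uniformly in $\omega>0$,
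\begin{equation}
\begin{gathered}
\bn_3\ge\omega/|d|,\qquad d\cdot\bn>0,\qquad |d_\perp|\lesssim\gamma\eps^2,\\
|\nabla^k\bn|\lesssim(\eps\gamma)^k/D\qquad(1\le k\le4).
\end{gathered}
\label{vortex}
\end{equation}

To construct it, use the natural units, in which $d=(x,\zeta)$, and write $\bn=(\hat x\sin\theta(r),\cos\theta(r))$. The equation becomes
\[
\mathcal E[\theta]=\theta''+\frac{\theta'}r-\frac{\sin\theta\cos\theta}{r^2}+r\cos\theta-\zeta\sin\theta=0 .
\]
For $\theta=\arctan(r/v)$ and $\varrho^2=r^2+v^2$ one finds
\[
\frac{\varrho^2}r\,\mathcal E=\varrho(v-\zeta)-\nabla^2v-\frac{2(v-rv')(1+vv'/r)}{\varrho^2}.
\]
The choice $v=\zeta$ gives a supersolution $\theta_0$. Now take $v=\zeta+p$, with $p=64/N$ and $N=16+\zeta^2+r^2$. Then $\varrho^2\ge N/4$, $\nabla^2v\le4p/N$ and $v\le v-rv'\le3v$. The right side is at least $\varrho p-4p/N-6/\varrho\ge\varrho p/2$, so this is a subsolution.

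A second supersolution controls the origin. For $\theta_1=\frac32\alpha$ with $\alpha=\arctan Ar\le\pi/3$, the first three terms of $\mathcal E$ add up to
\[
\frac{3\alpha}{2r^2}\left(\frac{\sin4\alpha}{4\alpha}-\frac{\sin3\alpha}{3\alpha}\right)\le-c'A^3r ,
\]
with $c'>0$ absolute. For a large constant $A$, the function $\min(\theta_0,\theta_1)$ is therefore a supersolution, and it lies above the subsolution. Solving between the two on $[1/j,j]$ and passing to a limit gives a solution with
\[
0\le\theta\lesssim r,\qquad 0\le\theta_0-\theta\le p/|d| .
\]
This proves the first line of Eq.~(\ref{vortex}).

The source $r\cos\theta-\zeta\sin\theta=|d|\sin(\theta_0-\theta)$ is bounded. The equation on intervals of length $\min(r,1)$ then shows that $\theta'$ is bounded. Thus $\bn$ is uniformly Lipschitz and solves $\nabla^2\bn+|\nabla\bn|^2\bn+d_\perp=0$ weakly on the whole plane. Elliptic regularity bounds its derivatives where $|d|$ is bounded. Where $|d|$ is large, $\mathbf u=\bn-\hat d$ is $O(|d|^{-3})$ and satisfies
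\[
\nabla^2\mathbf u=|d|\big(\mathbf u-\tfrac12|\mathbf u|^2\bn\big)-|\nabla\bn|^2\bn-\nabla^2\hat d .
\]
Rescale a ball of radius $|d|^{-1/2}$ to unit size. There $|\nabla\mathbf u|\lesssim|d|^{-1/2}$, and the right side is $O(|d|^{-3}+|\nabla\mathbf u|^2)$. Three interior gradient estimates, followed by Schauder estimates, bound the rescaled derivatives by $O(|d|^{-3})$. Scaling back gives $|\nabla^k\mathbf u|\lesssim|d|^{k/2-3}$, which completes Eq.~(\ref{vortex}).

We build the trial field from $\bn$. Put $\eta(x)=d\cdot\bn$, let $P_\pm$ now denote $(1\pm\bn\cdot\sigma)/2$, and set
\[
\Sigma_0=w(\eta)P_++\bar w(\eta)P_-=\Re w+i\Gamma\,\bn\cdot\sigma .
\]
By Eqs.~(\ref{dw}) and (\ref{vortex}), $\Gamma\asymp\gamma+|d|$, and for $1\le k\le4$,
\begin{equation}
\nabla^k\Sigma_0=i\Gamma\nabla^k\bn\cdot\sigma+O\big(\gamma\eps^2(\eps\gamma)^k\big)=O\big(\gamma(\eps\gamma)^k\big).
\label{taylor}
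\end{equation}
Let $M_0=GP_++G^*P_-$ be the resolvent with $\Sigma_0$ frozen at $x$. Summing over $i,j$, define
\[
Q=\frac{i\Gamma}2\big(M_0X_iX_j\,\partial_i\partial_j\bn\cdot\sigma\,M_0\big)_{00}
-\Gamma^2\big(M_0X_i\,\partial_i\bn\cdot\sigma\,M_0X_j\,\partial_j\bn\cdot\sigma\,M_0\big)_{00}.
\]
In the basis $P_\pm$ the matrices $\partial_i\bn\cdot\sigma$ are off-diagonal. Hence the off-diagonal part of $\gamma Q$ is $i\cD(\nabla^2\bn)_\perp\cdot\sigma$. The diagonal entries $Q_\pm$ are quadratic in $\nabla\bn$, because $\bn\cdot\partial_i\partial_j\bn=-\partial_i\bn\cdot\partial_j\bn$. We take $\tilde\Sigma=\Sigma_0+\Sigma_2$, where
\[
\Sigma_2=\left[\frac{\gamma Q_+P_+}{1-\gamma\T G^2}+\frac{\gamma Q_-P_-}{1-\gamma\T G^{*2}}\right]_{w=w_0}.
\]
By Eqs.~(\ref{grad}) and (\ref{massive}), $|\nabla^k\Sigma_2|\lesssim\gamma\eps^2(\eps\gamma)^k/D$ for $0\le k\le2$. Also $\J\Sigma_0=\Gamma\bn_3\gtrsim\omega+\omega/\eps^2D$. Since $\omega\gg\gamma\eps^4$, this dominates $\Sigma_2$, and so $\J\tilde\Sigma\gtrsim\omega$.

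Expand $\tilde M_{xx}$ about $M_0$ with $N=8$, and insert the Taylor expansions of $\Sigma_0$ and $\Sigma_2$ at $x$. By Eqs.~(\ref{grad}) and (\ref{taylor}), each derivative costs a factor $\eps$ and each $\Sigma_2$ a factor $\eps^2$. The terms of orders $\eps$ and $\eps^3$ vanish by inversion symmetry. Thus
\[
\tilde M_{xx}=mP_++\bar mP_-+Q+(M_0\Sigma_2(x)M_0)_{00}+O(\eps^4),
\]
and
\[
\tilde\Sigma-Z-\gamma\tilde M_{xx}
=-id_\perp\cdot\sigma-\gamma Q+\Sigma_2-\gamma(M_0\Sigma_2(x)M_0)_{00}+O(\gamma\eps^4).
\]
If $Q$ and $M_0$ were evaluated at $w_0$, the explicit terms would cancel, by Eq.~(\ref{usadel}) and the definition of $\Sigma_2$. Their derivative along the curve $w(\eta)$ is $O(\eps^2/D)$, while $\eta(x)\lesssim\gamma\eps^2D$. The residual is therefore $O(\gamma\eps^4)$ on the whole lattice.

In the core $|\J\tilde\Sigma|\lesssim\gamma$, so Eqs.~(\ref{sce}) and (\ref{stab}) give
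\[
\Ex\cG_{xx}=\Re m+i\big(\bn\Im m-d_\perp/\gamma\big)\cdot\sigma+\Sigma_2/\gamma+O(\gamma\eps^4/\omega).
\]
The first two terms do not contribute to $\Re g$, because $\bn$ and $d$ are real. The third is $O(\eps^2/D)=O(\gamma\eps^4/\omega)$. This proves Eq.~(\ref{core}).

We can now add up the contributions to Eq.~(\ref{index}). The part with $\omega\ge\omega_0$ is $\Phi_R=\operatorname{Tr}\arctan(L_R/\omega_0)$. For the rest, the spectral theorem gives, for any $\omega_x>0$,
\begin{equation}
\left|\int_0^{\omega_x}\Re g_R\,d\omega\right|\lesssim\omega_x\int_{\omega_x}^\infty\Im g_R\,\frac{d\omega}\omega .
\label{low}
\end{equation}
Choose $\omega_x=\omega_0$ if $\kappa|x|<\eta_1$. Otherwise choose $\omega_x=\omega_0a_x^3$, where $a_x$ is the value of $a$ at $\omega=0$.

For $\omega\ge\omega_x$ we may let $R\to\infty$ under the sums and integrals. Indeed, the resolvents converge strongly, and Eq.~(\ref{grad}) holds also for $L_R$. It supplies the nonrandom majorant $|\Re g_R|\lesssim\kappa|d|^{-4}$ at large $|d|$, and a similar majorant for the right side of Eq.~(\ref{low}). Equations (\ref{outer1}), (\ref{core}) and $\Im g\le2/\omega$ then give
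\begin{equation}
\limsup_R\Ex|\pi\nu_R-\Phi_R|
\lesssim\omega_0\Lambda\left(\frac{\eta_1^2}{\kappa^2}+\frac1\kappa\right)
\lesssim\frac{\eps^{1/6}\Lambda}\gamma .
\end{equation}

The quantity $\Phi_R$ is self-averaging. We have $|\partial_y\Phi_R|\le\Im g_R(y,\omega_0)$, and $\Im g\lesssim\omega_0\|\cG\delta_y\|^2$ at this frequency. By the Poincar\'e inequality and Eq.~(\ref{apriori}),
\begin{equation}
\limsup_R\operatorname{Var}\Phi_R\prec\gamma\omega_0^2\sum_y|d|^{-2}\langle d\rangle^{-2}\prec\gamma^{-1}.
\end{equation}

In the mean of $\Phi_R$, the core contributes $O(\gamma\eps^4\Lambda\eta_1^2/\kappa^2)=O(\eps^{1/3}\Lambda/\gamma)$. The error in Eq.~(\ref{outer2}) contributes $O(\kappa^2/\eta_1^5)=O(\eps^{1/6}/\gamma)$. In the main term of Eq.~(\ref{outer2}), restoring the strip $\omega<\omega_0$ costs $O(\omega_0/\eta_1^2)$, and replacing the lattice sum by an integral costs $O(\kappa/\eta_1^2)$. Both are smaller still. Integrating over hemispheres of radius $\eta$, we find
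\begin{equation}
\limsup_R\Ex\left|\nu_R-4\int_{\eta_1}^\infty\eta^2\Im\Theta(\eta)\,d\eta\right|\lesssim\frac{\eps^{1/7}}\gamma .
\label{reduced}
\end{equation}

It remains to evaluate $\Theta$. Let $\Theta_0(w)$ be the same expression with $G,G^*$ in place of $G^R,G^A$. We claim the ladder formula
\begin{equation}
\Im\Theta(\eta)=\Im\frac{(\Gamma/\eta)^2\,\Theta_0}{1-\gamma\T G^2}+O(\eps^4\gamma^{-4})
\qquad(\eta_1\le\eta\le\gamma/\eps).
\label{ladder}
\end{equation}
To prove it, apply Eq.~(\ref{stab}) to the auxiliary field $d=(tf_1,tf_2,\eta)$. Here $f_j=\sin qx_j$, $q=\gamma\eps^K$ and $t=\gamma\eps^{3K}$, with $K$ a large absolute constant. The exponents hidden in $\prec$ will not depend on $K$. Let a superscript $f$ denote the replacement of $X_j$ by $f_j$. The Born series and Eq.~(\ref{grad}) give
\[
\Ex\Re\tr\sigma_3\cG_{00}-2t^2\Im\Theta^f\prec(t/\gamma)^3,\qquad
\Theta^f-q^2\Theta\prec q^4\gamma^{-6}.
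\]
The second bound also holds for $\Theta_0$.

As trial field take $\tilde\Sigma=\operatorname{diag}(w,\bar w)+it'f\cdot\sigma+\Sigma_2$. With $M_0=\operatorname{diag}(G,G^*)$, choose the real number $t'$ and the diagonal field $\Sigma_2$ so that
\[
\begin{gathered}
t'\Big(1-\gamma\sum_y|G_{0y}|^2\cos qy_1\Big)=t,\\
\Sigma_2(x)-\gamma(M_0\Sigma_2M_0)_{xx}=-\gamma t'^2(M_0\,f\cdot\sigma\,M_0\,f\cdot\sigma\,M_0)_{xx}.
\end{gathered}
\]
The bracket in the first line is $\eta/\Gamma+O(q^2/\gamma^2)$. The source in the second line is a finite sum of plane waves with $|p|\le2q$. On its upper entry the left side acts by the multiplier
\[
\chi(p)=1-\gamma\sum_yG_{0y}G_{y0}e^{ip\cdot y}=1-\gamma\T G^2+O(q^2/\gamma^2),
\]
and on its lower entry by $\bar\chi(p)$. By Eq.~(\ref{massive}), $\Sigma_2\prec t^2/\gamma$. The first and second orders of the residual cancel, so it is $\prec t^3/\gamma^2$.

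Terms that contain the same $f_j$ twice make complex conjugate contributions to the two entries of $\Sigma_2$. The mixed terms have wave vectors $(\pm q,\pm q)$, on which $\chi$ takes a single value. Hence
\[
\Re\tr\sigma_3\Sigma_2(0)=2\gamma t'^2\Im[\Theta_0^f/\chi(q,q)].
\]
Insert this in Eq.~(\ref{stab}) and divide by $2\gamma t^2q^2$. We obtain Eq.~(\ref{ladder}) with an error $\prec\gamma^{-4}(\eps^K+\gamma^{1/8}\eps^{-8K})$. Choosing first $K$ large and then $s_0$ small proves the claim.

Substitute Eq.~(\ref{ladder}) in Eq.~(\ref{reduced}). Since $|\Theta|\lesssim\eta^{-4}$ and $|\Theta_0|\lesssim\Gamma^{-4}$, the ranges $\eta>\gamma/\eps$ and $\eta<\eta_1$ introduce errors $O(\eps/\gamma)$. By Eq.~(\ref{dw}), the integral becomes $-\Re\int4\Gamma^2\Theta_0\,dw$ along the curve $w(\eta)$. Commuting the $X_j$ outwards and using $G-G^*=2i\Gamma GG^*$ gives
\[
\Theta_0=\{G^2,G^2G^*\}=\frac{\{G^2,G-G^*\}}{4\Gamma^2}.
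\]
The function $\{G^2,G\}$ is analytic in $w$, and $2\Re(\{G^2,G^*\}dw)$ is the differential of $\{G,G^*\}$. The integral is therefore exactly $\sigma_H$, and Theorem 1 is proved.

We now address the weak-field limit. For a fixed polynomial $A$ in the $T_j,T_j^*$, put $m_A(w)=\T(AG)$. Expand the identity $\sum_j\T[Au_jG,X_j]=0$, commute $v_j$ through $G$, and use Eqs.~(\ref{alg}) and (\ref{dos}). The leading term is a multiple of $(w^3-16w)m_A'(w)$, and so
\begin{equation}
|m_A'(w)|\lesssim\Lambda+B/\Gamma^2\qquad(\gamma/16\le\Gamma\le2).
\label{virial}
\end{equation}
Integrate this vertically up to the height $\gamma^{1/4}$. There the resolvent identity shows that switching off $B$ changes $m_A$ by $O(B\gamma^{-3/4})$. The zero-field function $m_A^0$ is smooth up to the real axis near $I$. For $|\Re w-E|\le\gamma^{1/2}$ and $\gamma/16\le\Gamma\le\gamma^{1/4}$, we conclude that
\begin{equation}
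m_A(w)=m_A^0(E+i0)+O(b+\gamma^{1/5}).
\label{classical}
\end{equation}

The clean density of states satisfies $\rho(E)\ge1/4\pi$. If $\Gamma$ equaled $\gamma/8$ at some $\eta$, Eqs.~(\ref{scba}) and (\ref{classical}) would give $\Gamma\ge\gamma/5$. By continuity, $\Gamma>\gamma/8$ for all $\eta$. At $w_0$ we then have $\Gamma=\pi\gamma\rho(E)[1+O(b+\gamma^{1/5})]$.

In Eq.~(\ref{streda}) we commute the velocities through the resolvents, using
\[
[H_0,v_1]v_2-[H_0,v_2]v_1=-iB\cK+O(B^2),\qquad \cK=C_1v_2^2+C_2v_1^2 .
\]
Equation (\ref{virial}) and Cauchy's estimate give $\T(\cK G^4)=O(\Lambda\Gamma^{-2}+B\Gamma^{-4})$. Hence $\{G^2,G\}=O(B\Lambda\Gamma^{-2}+B^2\Gamma^{-4})$, and the integral in Eq.~(\ref{streda}) is $O(B\Lambda/\gamma+B^2/\gamma^3)$. Up to an error of the same size,
\[
\{G,G^*\}=-iB\,\T(\cK GG^{*2})=\frac{iB}{4\Gamma^2}\,\T[\cK(G-G^*)] .
\]
With Eq.~(\ref{classical}) this gives
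\begin{equation}
\sigma_H=\frac{B\,\overline{\cK}}{4\pi\gamma^2\rho}\left[1+O(b+\gamma^{1/5})\right],
\label{boltz}
\end{equation}
where the bar denotes the average over the zero-field states of energy $E$.

To compute the average, write the wave vector as $(\alpha+\alpha',\alpha-\alpha')$. The band is $-4\cos\alpha\cos\alpha'$, and Eq.~(\ref{curv}) becomes $\cK=-4E(\sin^2\alpha+\sin^2\alpha')$. Integrating over $\alpha'$ and substituting $\sin\alpha=k\sin\vartheta$ gives
\[
\rho=\frac{\mathsf K}{2\pi^2},\qquad
\overline{\sin^2\alpha}=\frac{\mathsf K-\mathsf E}{\mathsf K},\qquad
\overline{\cK}=-8E\,\frac{\mathsf K-\mathsf E}{\mathsf K}.
\]
Equation (\ref{boltz}) is now Theorem 2.

The shape of the phase boundaries requires one more fact. Let $u=(\mathsf K-\mathsf E)/k^2\mathsf K$. This is the mean of $\sin^2\vartheta$ with weight $(1-k^2\sin^2\vartheta)^{-1/2}$, so it increases with $k$ from $1/2$ to $1$. For $E<0$, the standard derivatives of $\mathsf K$ and $\mathsf E$ give
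\[
2(1-k^2)\frac{d\log h}{d(k^2)}=\frac{1-k^2u(4-2u)}{k^2u}.
\]
The numerator decreases strictly from $1$ to $-1$, so $h$ has exactly one maximum on $(-4,0)$. Tabulated elliptic integrals put it at $k^2\approx0.62$, which gives the values of $E_*$ and $h(E_*)$ quoted above.

Near the band bottom, $h\simeq2(E+4)/\pi$, $\omega_c=2B$ and $\tau=1/2\Gamma=2/\gamma$. The rising boundary, and the carrier density $\rho_c$ on it, are then
\begin{equation}
E_n+4\simeq\frac{n\gamma^2}{8B}=\frac{n\,\omega_c}{(\omega_c\tau)^2},\qquad
\rho_c\simeq\frac{n\gamma^2}{32\pi B}.
\end{equation}
For the density we used that the integrated density of states tends to the clean one as $W,B\to0$. The first relation is the weak-field branch of the Khmelnitskii--Laughlin law. Reference \cite{lxn} explained the observed upturn of the density \cite{glozman} by the tails of higher Landau bands, without any upturn in energy. In the regime treated here the density and the energy float together. The lattice stops both at $E_*$, so the critical density stays finite.

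Two questions remain open. First, the error in Theorem 1 is much larger than one. It does not resolve the lowest steps, on which the experiments and simulations concentrate. Second, $r_0$ is far below the expected localization length. The steps of $\nu$ can be identified with extended states of the infinite system only if the index keeps its leading value as $\kappa\to0$ at fixed $W$. Two-parameter scaling \cite{khm,pruisken} predicts this, but we have not proved it.

In conclusion, we have derived from the microscopic Hamiltonian the weak-field phase diagram of an integer Hall index on a diffusive length scale. The index equals the SCBA Hall conductivity to leading order even when the Landau levels overlap completely. Its high-order steps float up by the Khmelnitskii--Laughlin law and then annihilate in pairs at the flux of Eq.~(\ref{crit}). Floating and disappearance are thus successive stages of the same phase boundary.

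\begin{thebibliography}{99}

\bibitem{aalr} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).

\bibitem{openai} OpenAI, \emph{Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder}, preprint (2026), github.com/openai/math.

\bibitem{khm} D. E. Khmelnitskii, Phys. Lett. \textbf{106A}, 182 (1984).

\bibitem{laughlin} R. B. Laughlin, Phys. Rev. Lett. \textbf{52}, 2304 (1984).

\bibitem{klz} S. Kivelson, D.-H. Lee, and S.-C. Zhang, Phys. Rev. B \textbf{46}, 2223 (1992).

\bibitem{lxn} D. Z. Liu, X. C. Xie, and Q. Niu, Phys. Rev. Lett. \textbf{76}, 975 (1996).

\bibitem{yb} K. Yang and R. N. Bhatt, Phys. Rev. Lett. \textbf{76}, 1316 (1996).

\bibitem{kps} Th. Koschny, H. Potempa, and L. Schweitzer, Phys. Rev. Lett. \textbf{86}, 3863 (2001).

\bibitem{sw} D. N. Sheng and Z. Y. Weng, Phys. Rev. Lett. \textbf{78}, 318 (1997).

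\bibitem{wamw} C. Wang, Y. Avishai, Y. Meir, and X. R. Wang, arXiv:1307.7532.

\bibitem{weak} T. V. Shahbazyan and M. E. Raikh, Phys. Rev. Lett. \textbf{75}, 304 (1995); F. D. M. Haldane and K. Yang, Phys. Rev. Lett. \textbf{78}, 298 (1997).

\bibitem{pruisken} H. Levine, S. B. Libby, and A. M. M. Pruisken, Phys. Rev. Lett. \textbf{51}, 1915 (1983); A. M. M. Pruisken, Nucl. Phys. B \textbf{235}, 277 (1984).

\bibitem{gks} F. Germinet, A. Klein, and J. H. Schenker, Ann. Math. \textbf{166}, 215 (2007); arXiv:0812.0392.

\bibitem{bh} S. Becker and R. Han, arXiv:2004.06189.

\bibitem{glozman} I. Glozman, C. E. Johnson, and H. W. Jiang, Phys. Rev. Lett. \textbf{74}, 594 (1995).

\bibitem{lsb} T. Loring and H. Schulz-Baldes, arXiv:1802.04517; E. Lozano Viesca, J. Schober, and H. Schulz-Baldes, arXiv:1907.11382.

\bibitem{cl} A. Cerjan and T. A. Loring, arXiv:2112.08623.

\bibitem{pastur} L. A. Pastur, Theor. Math. Phys. \textbf{10}, 67 (1972).

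\bibitem{streda} P. St\v reda, J. Phys. C \textbf{15}, L717 (1982); T. Ando, Y. Matsumoto, and Y. Uemura, J. Phys. Soc. Jpn. \textbf{39}, 279 (1975).

\bibitem{ong} N. P. Ong, Phys. Rev. B \textbf{43}, 193 (1991).

\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chaps. VIII and IX.

\bibitem{bdh} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2506.06468.

\bibitem{tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).

\bibitem{hrs} J. W. Helton, R. Rashidi Far, and R. Speicher, Int. Math. Res. Not. \textbf{2007}, rnm086 (2007).

\bibitem{usadel} K. D. Usadel, Phys. Rev. Lett. \textbf{25}, 507 (1970).

\end{thebibliography}

\end{document}
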